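\documentclass[11pt]{amsart}

\usepackage{amsfonts,amssymb,amsthm,amsmath}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{eg}[thm]{Example}

\def\ZZ{{\mathbb Z}}
\def\NN{{\mathbb N}}
\def\QQ{{\mathbb Q}}
\def\OO{\mathcal{O}}
\def\mm{\mathfrak{m}}
\DeclareMathOperator{\Proj}{Proj}

\begin{document}

\title{Hilbert functions of finitely generated divisors and graded domains}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We characterize the Hilbert functions of finitely generated graded domains, not necessarily generated in degree one, under the assumption that the two top coefficients of the Hilbert quasi-polynomial are constant. In Krull dimension at least four, the only restriction is $H(a+b)\geq H(a)+H(b)-1$ on the support of $H$. We also give criteria for Cohen--Macaulay and for Gorenstein domains. With no assumption on the coefficients, the sections of any finitely generated big divisor are counted exactly by a finitely generated semigroup whose convex body is a rational simplex.
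\end{abstract}

\maketitle

Let $L$ be a big divisor on an $n$-dimensional projective variety $X$. (Varieties are reduced and irreducible, over an algebraically closed field $K$ of any characteristic.) A flag of subvarieties determines a semigroup $\Gamma\subseteq\NN\times\ZZ^n$ with exactly $h^0(X,mL)$ elements in degree $m$. Its \emph{body}, the slice in degree one of the closed cone it spans, is the Okounkov body of $L$ \cite{KK,LM}.

Anderson, K\"uronya and Lozovanu \cite{AKL} proved that if $X$ is a normal complex variety and the section ring of $L$ is finitely generated, then some flag makes this body a rational simplex. They asked when the semigroup itself can be made finitely generated, since $X$ then degenerates to a toric variety \cite{A}. This is not always possible: by work of Ilten and Wrobel \cite{IW}, it fails for very general complex rational plane curves of degree at least four.

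The numerical side of the problem remains. Is $m\mapsto h^0(X,mL)$ always the counting function of \emph{some} finitely generated semigroup? More basically, which functions are Hilbert functions of finitely generated graded domains?

By a \emph{graded domain} we will mean a finitely generated domain $R=\bigoplus_{m\geq0}R_m$ with $R_0=K$. The generators may have any degrees. Call $H\colon\ZZ\to\NN$ \emph{regular of degree $n\geq 1$} if $H(0)=1$, $H(m)=0$ for $m<0$, and for large $m$ it agrees with a quasi-polynomial
\[
 P(m)=v\,m^n+\beta\,m^{n-1}+c_{n-2}(m)\,m^{n-2}+\dots+c_0(m),
\]
where $v>0$ and $\beta$ are constants and the $c_i$ are periodic. The section ring of an ample line bundle has a regular Hilbert function. So does a suitable Veronese subring of any graded domain of dimension at least two.

Our main result is a complete description of the regular functions that occur.

\begin{thm}\label{thm:main}
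A regular function $H$ of degree $n\geq3$ is the Hilbert function of a graded domain if and only if
\begin{equation}\label{eq:hopf}
 H(a+b)\geq H(a)+H(b)-1\qquad\text{whenever } H(a)>0 \text{ and } H(b)>0.
\end{equation}
In degrees one and two, the criterion consists of \eqref{eq:hopf} and one further condition.
\begin{itemize}
\item[] If $n=1$: \ $H(m)\leq\max\{P(m),\,vm/2+1\}$ for all $m\geq0$.
\item[] If $n=2$: \ $P(-j)\leq H(-j)$ for all integers $0\leq j<\beta/v$, and $P(-j)\leq H(-j)+1$ if $j=\beta/v$ is a nonnegative integer.
\end{itemize}
In all cases the domain can be taken to be $K[\Gamma]$, for a finitely generated semigroup $\Gamma\subseteq\NN\times\ZZ^n$ whose body is a rational simplex.
\end{thm}

\noindent
The condition for $n=1$ is Clifford's inequality. If $n=2$ and $P$ is a polynomial, the condition says only that $P(0)\leq1$ when $\beta>0$, and $P(0)\leq 2$ when $\beta=0$.

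There is a similar answer in the Cohen--Macaulay case. Given a regular function $H$ of degree $n$, put
\[
 \Omega(m)=(-1)^n\big(P(-m)-H(-m)\big),\qquad m\in\ZZ .
\]
This function vanishes for $m\ll0$. Let $b_0$ be the least integer with $\Omega(b_0)\neq0$.

\begin{thm}\label{thm:cm}
A regular function $H$ of degree $n\geq1$ is the Hilbert function of a Cohen--Macaulay graded domain if and only if
\begin{enumerate}
\item[(a)] $H$ satisfies \eqref{eq:hopf};
\item[(b)] $\Omega\geq0$, and $\Omega(a+b)\geq H(a)+\Omega(b)-1$ whenever $H(a)>0$ and $\Omega(b)>0$;
\item[(c)] either $\Omega(b_0+m)=H(m)$ for all $m$, or $nvb_0>2\beta$.
\end{enumerate}
It is the Hilbert function of a Gorenstein graded domain if and only if \textup{(a)} and the first alternative of \textup{(c)} hold. In both cases the domain can be taken to be a semigroup ring as in Theorem~\ref{thm:main}.
\end{thm}

In particular, these sets of functions do not depend on the characteristic. For the first of our two questions, regularity is not needed.

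\begin{thm}\label{thm:all}
Every graded domain of dimension $n+1\geq2$ has the Hilbert function of a finitely generated semigroup $\Gamma\subseteq\NN\times\ZZ^n$ whose body is a rational simplex. In particular, if $L$ is big with finitely generated section ring, there is such a $\Gamma$ with $\#\Gamma_m=h^0(X,mL)$ for every $m\geq 0$.
\end{thm}

\noindent
The simplex of \cite{AKL} accounts for the volume of $L$, while this semigroup accounts for every term of the sequence $h^0(X,mL)$. One consequence is that every projective variety, suitably embedded, shares a Hilbert scheme with a toric variety (Corollary~\ref{cor:hilb}).

The model for such results is Macaulay's description of the Hilbert functions of algebras generated in degree one \cite{M}. The effect of requiring the algebra to be a domain, or a Cohen--Macaulay or Gorenstein domain, was studied by Stanley \cite{S78,S91}. The necessity of our conditions rests on classical arguments. Inequality \eqref{eq:hopf} is Hopf's lemma on bilinear maps, and the comparison of a domain with its canonical module is taken from Stanley's papers. What is new is that the conditions suffice. The reduction to curves by hypersurfaces of large degree follows \cite{AKL} and Kaveh--Manon--Murata \cite{KMM}.

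We first recall a few facts. For functions $H,F\colon\ZZ\to\NN$, say that $H$ \emph{acts on} $F$ if
\[
 F(a+b)\geq H(a)+F(b)-1\qquad\text{whenever } H(a)>0 \text{ and } F(b)>0 .
\]
Thus \eqref{eq:hopf} says that $H$ acts on itself. The Hilbert function of a graded domain $R$ acts on that of any finitely generated torsion-free graded module $N$. Indeed, the projectivized kernel of $R_a\otimes N_b\to N_{a+b}$ misses the Segre variety, which has dimension $\dim R_a+\dim N_b-2$.

Let $R$ have dimension $n+1\geq2$, irrelevant ideal $\mm$, and normalization $\widetilde R$. Its Hilbert function and quasi-polynomial are related by
\begin{equation}\label{eq:GS}
 H(m)-P(m)=\sum_i(-1)^i\dim H^i_\mm(R)_m\qquad(m\in\ZZ),
\end{equation}
see \cite[Theorem 4.4.3]{BH}. The graded dual $\omega$ of $H^{n+1}_\mm(R)$ is a finitely generated torsion-free module of rank one. Let $R^\sharp\subseteq\widetilde R$ consist of the elements multiplied into $R$ by a power of $\mm$. It is a graded domain of depth at least two, and $R^\sharp/R\cong H^1_\mm(R)$ is finite-dimensional and lives in positive degrees.

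\bigskip

The proofs go in stages. We first construct semigroups in the plane, then deduce Theorem~\ref{thm:all}, and finally pass to the numerical criteria.

It helps to prove slightly more than stated. Call $H$ \emph{toric of degree $n$} if for every $M$ there is a finitely generated semigroup $\Gamma\subseteq\NN\times\ZZ^n$, whose body is a rational $n$-simplex, such that $\#\Gamma_m=H(m)$ for all $m$ and
\[
 \Gamma_m=\{(j,0,\dots,0)\ :\ 0\leq j<H(m)\}\qquad\text{for } m\leq M .
\]
Write $\partial_kH(m)=H(m)-H(m-k)$.

\begin{lem}\label{lem:ops}
Let $H\colon\ZZ\to\NN$ vanish in negative degrees, with $H(0)=1$.
\begin{enumerate}
\item[(i)] If $\partial_kH$ is toric of degree $n-1$ for arbitrarily large $k$, then $H$ is toric of degree $n$.
\item[(ii)] Suppose that $H$ acts on itself, and that $H\leq H^\sharp$ for a toric function $H^\sharp$ with $H^\sharp(m)=H(m)$ for large $m$. Then $H$ is toric.
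\end{enumerate}
\end{lem}

\begin{proof}
For (i), take $k>M$ and a semigroup $\Gamma'$ for $\partial_kH$ and $M$. Set
\[
 \Gamma=\{(m+ki,u,i)\ :\ (m,u)\in\Gamma',\ i\in\NN\}.
\]
Then $K[\Gamma]=K[\Gamma'][t]$ with $\deg t=k$, so $\Gamma$ has counting function $H$. It agrees with $\Gamma'$ in degrees below $k$, and its body is a pyramid over that of $\Gamma'$.

For (ii), we may assume $H=H^\sharp$ in degrees above $M$. Take a semigroup $\Gamma^\sharp$ for $H^\sharp$ and $M$, and in each degree $m\leq M$ keep only the first $H(m)$ elements. The resulting set $\Gamma$ is closed under addition: for sums of degree at most $M$ this is \eqref{eq:hopf}, and in higher degrees nothing was removed. Since $K[\Gamma^\sharp]$ is a finite $K[\Gamma]$-module, $\Gamma$ is finitely generated and has the same body.
\end{proof}

The central construction is the following.

\begin{prop}\label{prop:plane}
Let $H\colon\ZZ\to\NN$ vanish in negative degrees, with $H(0)=1$. Suppose that for large $m$ it equals $P(m)=dm+c(m)$, where $d>0$ and $c$ is periodic. Assume that $H$ acts on itself, and that $w=H-P$ is nonnegative on $\ZZ$ and satisfies
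\begin{align}
 w(a)&\geq w(a+b)+H(b)-1 &&\text{whenever } w(a+b)>0,\ H(b)>0,\label{eq:w1}\\
 w(a+b)&\leq w(a)+w(b)+1 &&\text{for all } a,b\in\ZZ.\label{eq:w2}
\end{align}
Then $H$ is toric of degree one, and the semigroup rings can be taken Cohen--Macaulay. If $c$ is constant, \eqref{eq:w2} follows from the other hypotheses.
\end{prop}

To see where the construction comes from, take a line bundle $L$ of degree $d$ on a smooth complex curve, and a very general point $p$. The sets $V_m$ below are the orders at $p$ of the rational sections of $mL$ that are regular away from $p$. If $L-dp$ were torsion, these sets would repeat periodically up to translation, and the semigroup would be finitely generated. We impose this periodicity by hand.

\begin{proof}
Iterating \eqref{eq:hopf} gives $r(H(m)-1)\leq H(rm)-1$ when $H(m)>0$. Hence $H(m)-1\leq dm$ for $m\geq0$, and by periodicity $P(m)-1\leq dm$ for all $m$. Applying \eqref{eq:hopf} to large integers in the residue class of $a$ also gives
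\begin{equation}\label{eq:P}
 P(a+b)\geq P(a)+H(b)-1\qquad\text{for } a\in\ZZ,\ H(b)>0 .
\end{equation}

For $m\in\ZZ$ define sets of integers
\[
 I_m=\{j : 0\leq j<H(m)\},\qquad T_m=\{j : j<-w(m)\},\qquad V_m=I_m\cup T_m .
\]
Since $-w(m)\leq P(m)$, every $j\in V_m$ satisfies $j\leq dm$. Moreover,
\begin{equation}\label{eq:generic}
 V_m=\{j : j<P(m)\}\qquad\text{if } H(m)=0 \text{ or } w(m)=0 .
\end{equation}

We claim that $V_a+V_b\subseteq V_{a+b}$. We have $I_a+I_b\subseteq I_{a+b}$ by \eqref{eq:hopf}, and $T_a+T_b\subseteq T_{a+b}$ by \eqref{eq:w2}. If $H(b)>0$, then
\[
 T_a+I_b=\{j : j<H(b)-1-w(a)\}.
\]
When $w(a+b)>0$, this lies in $T_{a+b}$ by \eqref{eq:w1}. When $w(a+b)=0$, it lies in $V_{a+b}$ by \eqref{eq:P} and \eqref{eq:generic}, because $-w(a)\leq P(a)$. The claim follows by symmetry in $a$ and $b$.

Choose $q>M$, a multiple of the period of $c$, so large that $w(m)=0$ for $m\geq q/2$ and $dq>w(m)$ for all $m\geq0$. Then $dq$ is an integer. Put $e_1=(q,0)$ and $e_2=(q,dq)$, and let
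\[
 \Sigma=\{(r,j) : 0\leq r<q,\ j\in V_r\}+\ZZ e_2 .
\]
This set is closed under addition. To check it, let $0\leq a\leq b<q$. If $a+b<q$, the claim applies directly. Otherwise $b\geq q/2$, so $w(b)=0$, while $H(b-q)=0$. By \eqref{eq:generic} we get $V_b=V_{b-q}+dq$. Therefore $V_a+V_b\subseteq V_{a+b-q}+dq$, as required.

Now let $\Gamma=\{(m,j)\in\Sigma : j\geq0\}$. For $0\leq m<q$ we have $\Gamma_m=I_m$. For $m=r+iq$ with $0\leq r<q$ and $i\geq1$, counting the elements of $V_r$ that are at least $-idq$ gives
\[
 \#\Gamma_m=H(r)+idq-w(r)=P(m)=H(m).
\]
The semigroup $\Gamma$ lies in the cone $0\leq j\leq dm$ and contains the vectors $e_1,e_2$ spanning that cone. So $K[\Gamma]$ is a finite module over the polynomial ring in the two corresponding monomials. Hence $\Gamma$ is finitely generated, with body $[0,d]$.

Suppose $\gamma+e_1=\gamma'+e_2$ with $\gamma,\gamma'\in\Gamma$. Then $\gamma-e_2$ lies in $\Sigma$ and has the same second coordinate as $\gamma'$, so it lies in $\Gamma$. Thus the two monomials form a regular sequence, and $K[\Gamma]$ is Cohen--Macaulay.

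Finally, suppose $c=1-g$ is constant, so that $g=w(0)\geq0$. In proving \eqref{eq:w2} we may assume $w(a+b)>0$. If $H(a+b)>0$, then \eqref{eq:w1} gives $g\geq w(a+b)+H(a+b)-1$. So $H(a+b)\leq g$ in any case, and
\[
 w(a)+w(b)+1-w(a+b)=H(a)+H(b)+g-H(a+b)\geq0. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
After dividing all degrees by their greatest common divisor, we may assume $R_m\neq0$ for large $m$. We show by induction on $n$ that the Hilbert function $H$ is toric. By Lemma~\ref{lem:ops}(ii) we may replace $R$ by $R^\sharp$, so $R$ has depth at least two. Choose nonzero $f,g\in R$ of consecutive positive degrees. Then $R_{fg}$ is a Laurent polynomial ring in $g/f$ over its degree zero part. Let $U\subseteq\Proj R$ be the open set $fg\neq0$.

Suppose $n=1$, so that $C=\Proj R$ is a curve. The sheaves $\OO_C(m)$ are torsion-free of rank one, so the leading coefficient of $P$ is constant. By \eqref{eq:GS},
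\[
 w(m)=\dim\omega_{-m}=h^1(C,\OO_C(m)).
\]
Thus $w\geq0$, and \eqref{eq:w1} holds because $\omega$ is torsion-free.

To prove \eqref{eq:w2}, fix a smooth point $p\in U$. Take general effective divisors $D$ and $D'$ on $U$, of degrees $w(a)$ and $w(b)$. By duality, $\OO_C(a)(D)$ and $\OO_C(b)(D')$ have no $H^1$. So each has rational sections, regular away from $p$, with a pole of any prescribed order $i\geq1$ at $p$. Their products are rational sections of $\OO_C(a+b)(D+D')$ with poles of every order $i\geq2$. Therefore $h^1(\OO_C(a+b)(D+D'+ip))$ is independent of $i\geq1$, and so it vanishes. Taking $i=1$ gives $w(a+b)\leq\deg(D+D'+p)$, which is \eqref{eq:w2}. Now Proposition~\ref{prop:plane} applies.

Suppose $n\geq2$. Let $k$ be sufficiently divisible and $s\in R_k$ general. By Bertini's theorem, $s$ cuts out an irreducible and generically reduced divisor of $\Proj R$, which meets $U$. Hence $R/sR$ has a single minimal prime, and is reduced there. An embedded prime of $sR$ would have height at least two and depth one, so it would be associated to $\widetilde R/R$. There are finitely many primes of this kind, all homogeneous and different from $\mm$, and a general $s$ avoids them.

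So $R/sR$ is a graded domain in which $f$ and $g$ are nonzero. Its Hilbert function $\partial_kH$ is toric by induction, and Lemma~\ref{lem:ops}(i) finishes the proof.
\end{proof}

\bigskip

We next need a purely numerical substitute for Bertini's theorem. Let $H$ be regular of degree $n$. Let $F\colon\ZZ\to\NN$ vanish for $m\ll0$, and agree for large $m$ with a quasi-polynomial $vm^n+\gamma m^{n-1}+\cdots$, where $v$ is the same as for $H$ and $\gamma$ is constant. Let $b_0$ be least with $F(b_0)>0$. We call the pair $(H,F)$ \emph{firm of degree $n$} if $H$ acts on $F$ and
\[
 \text{either}\quad F(b_0+m)=H(m)\ \text{ for all } m,\qquad\text{or}\quad nvb_0+\gamma-\beta>0 .
\]
The last quantity is the coefficient of $m^{n-1}$ in $F(b_0+m)-H(m)$, so firmness is unaffected by translating $F$. If $H$ acts on itself, then $(H,H)$ is firm.

\begin{lem}\label{lem:diff}
Let $(H,F)$ be firm of degree $n\geq2$. For every sufficiently large multiple $k$ of the periods, $(\partial_kH,\partial_kF)$ is firm of degree $n-1$.
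\end{lem}

\begin{proof}
The quasi-polynomial of $\partial_kF$ begins
\begin{equation}\label{eq:coeff}
 nvk\,m^{n-1}+\Big((n-1)\gamma k-\tbinom n2vk^2\Big)m^{n-2}+\cdots,
\end{equation}
and similarly for $H$. Thus the two top coefficients are constant, $b_0$ is unchanged, and $nvb_0+\gamma-\beta$ is multiplied by $(n-1)k$. Both alternatives in the definition therefore persist. It remains to show that $\partial_kH$ and $\partial_kF$ are nonnegative, and that the first acts on the second.

Write $x_+=\max(x,0)$, and for $x\geq0$ put
\[
 \varphi(x)=x^n-(x-k)_+^n,\qquad \theta(x)=x^{n-1}-(x-k)_+^{n-1}.
\]
Then $\varphi'=n\theta$, $\varphi(x)\geq x\theta(x)$, and $\theta(x)\geq\min(x,k)^{n-1}$. Moreover,
\begin{equation}\label{eq:theta}
 1\leq\theta(y)/\theta(x)\leq(y/x)^{n-1}\qquad\text{for } y\geq x>0 .
\end{equation}
For $m\geq 1$ and $1\leq i\leq n-2$ we have $m^i-(m-k)_+^i\leq\theta(m)/m$. Consequently, as $\min(m,k)\to\infty$,
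\begin{equation}\label{eq:asym}
\begin{aligned}
 \partial_kH(m)&=v\varphi(m)+(\beta+o(1))\,\theta(m),\\
 \partial_kF(m)&=v\varphi(m)+(\gamma+o(1))\,\theta(m).
\end{aligned}
\end{equation}
These are positive when $m$ and $k$ are large. When $m$ is bounded above and $k$ is large, they equal $H(m)$ and $F(m)$. This proves nonnegativity.

Suppose that along a sequence $k\to\infty$ there are $a=a_k$ and $b=b_k$ with $\partial_kH(a)>0$ and $\partial_kF(b)>0$, but
\[
 G=\partial_kF(a+b)-\partial_kH(a)-\partial_kF(b)+1<0 .
\]
Then $a\geq1$ and $b\geq b_0$. Passing to a subsequence, we may assume that each of $a$ and $b$ is constant or tends to infinity.

If both are constant, then $G\geq0$ for large $k$, because $H$ acts on $F$.

If $a$ is constant and $b\to\infty$, then \eqref{eq:theta} and \eqref{eq:asym} give $G=(nva+o(1))\,\theta(b)>0$.

If $b$ is constant and $a\to\infty$, they give $G=(nvb+\gamma-\beta+o(1))\,\theta(a)$. By firmness this is positive, unless $b=b_0$ and $F(b_0+m)=H(m)$ for all $m$. In that case $G=0$.

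If both tend to infinity, let $x=\min(a,b)$ and $y=\max(a,b)$. For any fixed $C$, we eventually have
\[
 \varphi(x+y)-\varphi(x)-\varphi(y)=n\int_0^x\big(\theta(y+t)-\theta(t)\big)\,dt\ \geq\ nC\big(\theta(y)-C^{n-1}\big).
\]
The other terms of $G$ are $O(\theta(y))$, with a constant independent of $C$. Taking $C$ large gives $G>0$. Each case is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cm}]
Let $R$ be a Cohen--Macaulay graded domain with Hilbert function $H$. By \eqref{eq:GS}, $\Omega$ is the Hilbert function of $\omega$. This gives (a) and (b).

Choose $0\neq\eta\in\omega_{b_0}$. Both $R$ and $\omega$ are Cohen--Macaulay modules of rank one, so $\omega/R\eta$ is either zero or of dimension exactly $n$. Its Hilbert function in degree $b_0+m$ is $\Omega(b_0+m)-H(m)$, whose coefficient of $m^{n-1}$ is $nvb_0-2\beta$. This gives (c). It also shows that $R$ is Gorenstein exactly when the first alternative holds.

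Conversely, (a)--(c) say that $(H,H)$ and $(H,\Omega)$ are firm. If $k$ is a multiple of the period, the function playing the role of $\Omega$ for $\partial_kH$ is $m\mapsto\Omega(m+k)-\Omega(m)$, a translate of $\partial_k\Omega$. So for $n\geq2$, Lemma~\ref{lem:diff} shows that $\partial_kH$ satisfies (a)--(c) for large such $k$. The construction in Lemma~\ref{lem:ops}(i) adjoins a variable, which preserves the Cohen--Macaulay property. We are therefore reduced to $n=1$.

In that case $P$ is a polynomial and $w(m)=\Omega(-m)$. Conditions (a) and (b) are then the hypotheses of Proposition~\ref{prop:plane}.

For the Gorenstein statement, note that (a) and the first alternative of (c) imply (b).
\end{proof}

We can now prove the main theorem.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We begin with necessity. Let $R$ be a graded domain with Hilbert function $H$. We have already seen \eqref{eq:hopf}.

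If $n=1$, we may replace $R$ by the Cohen--Macaulay ring $R^\sharp$. If $H(m)>P(m)$ and $H(m)>0$, then \eqref{eq:w1} gives $w(0)\geq w(m)+H(m)-1$. This says that $2H(m)\leq vm+2$.

If $n=2$, then \eqref{eq:GS} gives, for $j\geq0$,
\[
 \dim\omega_j=P(-j)-H(-j)+\dim H^2_\mm(R)_{-j}.
\]
A domain is Cohen--Macaulay in codimension one, so the graded dual of $H^2_\mm(R)$ has dimension at most one. The last term is therefore bounded. If $0\neq\eta\in\omega_j$, it follows that
\[
 \dim(\omega/R\eta)_{j+m}=2(vj-\beta)m+O(1).
\]
Thus $\omega_j=0$ when $vj<\beta$. When $vj=\beta$, the module $\omega/R\eta$ is supported in codimension at least two. For any $\eta'\in\omega_j$, the ratio $\eta'/\eta$ then lies in $\widetilde R_0=K$, so $\dim\omega_j\leq1$. This proves the stated inequalities.

For sufficiency, we show by induction on $n$ that $H$ is toric.

\smallskip
\noindent\emph{Degree one.} Write $P(m)=dm+1-g$. Here $d$ and $g$ are integers, and $g\geq0$ by \eqref{eq:hopf}. Consider $K[x,y,z]/(y^2-x^{2g+1})$, with $x,y,z$ of degrees $2$, $2g+1$, $1$. Its $d$-th Veronese subring has Hilbert function
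\[
 H^\sharp(m)=\max\{dm+1-g,\ \lfloor dm/2\rfloor+1\}\qquad(m\geq0).
\]
This is toric by the proof of Theorem~\ref{thm:all}, and $H\leq H^\sharp$ by hypothesis. Lemma~\ref{lem:ops}(ii) applies.

\smallskip
\noindent\emph{Degree two.} Write $P(m)=vm^2+\beta m+c(m)$. For a large integer $A$, set $H^\sharp(m)=\max\{H(m),Am+1\}$ for $m\geq0$. Since $(H(m)-1)/m$ is eventually increasing, $(H^\sharp(m)-1)/m$ is nondecreasing for $m\geq1$. Hence $H^\sharp$ acts on itself. It also agrees with $H$ in large degrees. By Lemma~\ref{lem:ops}(ii) we may replace $H$ by $H^\sharp$, and so assume
\[
 H(m)\geq P(m)\qquad\text{for all } m\geq1 .
\]

Let $k$ be a large multiple of the period. Put $h=\partial_kH$ and $p=\partial_kP$, so that $p$ is linear with slope $2vk$. By Lemma~\ref{lem:diff}, $h$ is regular and acts on itself. By the case of degree one and Lemma~\ref{lem:ops}(i), it suffices to check that
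\[
 h(m)\leq\max\{p(m),\ vkm+1\}\qquad\text{for } m\geq0 .
\]
This holds for $m=0$. For large $k$, it also holds for the finitely many $m>0$ with $H(m)\neq P(m)$. For $m>k$ we have $h(m)=P(m)-H(m-k)\leq p(m)$.

In the remaining cases $m=k-j\geq1$ with $j\geq0$, and $h(m)=P(m)-H(-j)$. Therefore
\begin{align*}
 h(m)-p(m)&=P(-j)-H(-j),\\
 h(m)-vkm&=-m(vj-\beta)+c(-j)-H(-j).
\end{align*}
If $vj<\beta$, the first expression is at most $0$ by hypothesis. If $vj=\beta$, then $c(-j)=P(-j)$, so the second is at most $1$. If $vj>\beta$, then $vj-\beta$ is bounded below by a positive constant, and one of $m$ and $j$ is at least $k/2$. So the second expression is negative for large $k$, uniformly in $j$.

\smallskip
\noindent\emph{Degree at least three.} For large multiples $k$ of the period, Lemma~\ref{lem:diff} shows that $\partial_kH$ is regular of degree $n-1$ and acts on itself. By \eqref{eq:coeff} its second coefficient is negative. Hence, even when $n-1=2$, there is no further condition to verify. So $\partial_kH$ is toric by induction, and $H$ is toric by Lemma~\ref{lem:ops}(i).
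\end{proof}

The extra conditions in low degree cannot be dropped.

\begin{eg}
Let $H(0)=1$ in each case. The function with $H(1)=3$ and $H(m)=3m-1$ for $m\geq2$ satisfies \eqref{eq:hopf}. So does $H(m)=m^2+3$ for $m\geq1$. Each counts the semigroup $\{(m,j):0\leq j<H(m)\}$, yet by Theorem~\ref{thm:main} neither is the Hilbert function of a finitely generated graded domain. On the other hand, for an integer $c\geq0$, the function $H(m)=m^3+c$ is such a Hilbert function exactly when $c\leq7$, which is just condition \eqref{eq:hopf}.
\end{eg}

\bigskip

We end with two geometric consequences. Toric varieties are reduced and irreducible, but need not be normal.

\begin{cor}\label{cor:hilb}
Let $L$ be ample on a projective variety $X$ of positive dimension. For all sufficiently divisible $e$, the projective space in which $|eL|$ embeds $X$ contains a toric variety with the same Hilbert function as $X$. The two are joined by a chain of flat families of subschemes.
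\end{cor}

\begin{proof}
Apply Theorem~\ref{thm:all} to the section ring of $L$. For sufficiently divisible $e$, the $e$-th Veronese subrings of this ring and of $K[\Gamma]$ are both generated in degree one, and they have the same Hilbert function. The Hilbert scheme of subschemes of a projective space with a given Hilbert polynomial is connected \cite{H}.
\end{proof}

\begin{cor}
Let $P\in\QQ[t]$ have degree at least three, positive leading coefficient, and $P(0)\in\ZZ$. For all sufficiently divisible $e$, $P(et)$ is the Hilbert polynomial of a toric variety in some projective space.
\end{cor}

\begin{proof}
After rescaling $t$ we may assume $P\in\ZZ[t]$. Choose $m_1\geq 1$ such that $(P(m)-1)/m$ is positive and increasing for $m\geq m_1$. Put $H(0)=1$, $H(m)=P(m)$ for $m\geq m_1$, and $H(m)=0$ otherwise. Then $H$ satisfies \eqref{eq:hopf}. Apply Theorem~\ref{thm:main} and pass to a Veronese subring.
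\end{proof}

These results are numerical, and they stop short of the geometric question in \cite{AKL}. The semigroup of Theorem~\ref{thm:all} need not come from a flag on $X$, and the chain in Corollary~\ref{cor:hilb} may pass through reducible or nonreduced schemes. The construction also uses generators of large degree, so it does not characterize the Hilbert functions of domains generated in degree one.

A natural next problem concerns several divisors at once: is the volume function of every Mori dream space given by the volumes of the slices of a single rational polyhedral cone? This is the numerical form of a question of Lazarsfeld and Musta\c t\u a \cite{LM}.

\end{document}
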